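# GROMOV COMPACTNESS FOR STABLE CURVES BY EQUICONTINUITY

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper gives a short proof of the Gromov compactness theorem in the form established by Ivashkovich and Shevchishin [I-S]. In that form the almost complex structures are merely continuous and vary with the curve. The curves may have nodes and a free boundary.

Let $J_n$ be continuous almost complex structures on a manifold $X$, converging uniformly to $J_\infty$. Let $u_n:C_n\to X$ be stable $J_n$-holomorphic curves, all parametrized by one real surface $\Sigma$. For the moment assume that their images lie in a fixed compact set.

**Theorem 1.** *Suppose that the areas are bounded and that the complex structures of $C_n$ do not degenerate near the boundary. Then there are a stable $J_\infty$-holomorphic curve $(C_\infty,u_\infty)$ and parametrizations $\sigma_n:\Sigma\to C_n$, $n\le\infty$, such that along a subsequence:*

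1) *the complex structures, pulled back to $\Sigma$, are independent of $n$ near $\partial\Sigma$ and converge smoothly away from the circles contracted by $\sigma_\infty$;*

2) *$u_n\circ\sigma_n\to u_\infty\circ\sigma_\infty$ locally uniformly on $\Sigma$, and in $L^{1,p}_{\rm loc}$ away from those circles for every $p<\infty$.*

The full statement is *Theorem 1.1*. It includes non-compact targets and prescribed parametrizations near the boundary.

Most proofs of Gromov's theorem follow one of two lines. The first adapts the bubbling analysis of Sacks and Uhlenbeck [S-U], see [P-W], [Y], [B-E-H-W-Z], [Z]. It needs a small-energy estimate, rescaling, removal of singularities, control of necks, and an induction over the bubbles. The proof in [I-S] is of this kind, and we know of no other proof for continuous structures.

The second line is Gromov's own [G, §1.5], worked out by Pansu [P] and Hummel [H]. It is the closest to ours. One punctures each curve along a net and bounds the gradient in the hyperbolic metric by the Gromov–Schwarz lemma. One then removes the singularities of the limit and controls the necks by monotonicity. For continuous structures there is no gradient bound: near the origin, $z\mapsto z\log|z|$ is holomorphic for a continuous structure on the target. A further approach, through minimal surface theory and for smooth structures, is due to Fish [F].

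We keep the net and the use of monotonicity from [G], [P], [H], and dispense with the gradient bound. Our main estimate, *Theorem 2.3*, concerns a piece $S$ of the curve which has one or two boundary circles and contains at most one point of the net. It says that
$$\operatorname{diam}u(S)\le \mathrm{const}\cdot\operatorname{length}u(\partial S)$$
whenever this length is small. No smallness of the area of $S$ is assumed. Short circles are supplied by the Courant–Lebesgue argument from the Plateau problem [C].

This gives equicontinuity at smooth points, marked points and nodes in a single step. Ascoli's theorem then produces the whole limit curve, so no small-energy estimate, Gromov–Schwarz lemma, rescaling, removable singularity theorem or induction is needed. Moreover, since the net is separated, only one kind of unstable component can appear, and it disappears after a change of parametrization. The ingredients are classical; what we believe to be new is this way of combining them.

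Besides textbook facts we quote two results, neither of which concerns pseudoholomorphic maps. One is the Calderón–Zygmund inequality. The other is Deligne–Mumford compactness for *closed* curves with marked points (*Theorem 3.1*). Both lines of proof above also rely on the latter, or on the pants decompositions behind it.

Definitions and the precise statement are in §1. All estimates for maps are proved in §2. In §3 we reduce the treatment of the boundary to closed curves, and §4 contains the proof of the theorem. The other results of [I-S], in particular those on totally real boundary conditions, are not discussed.

**Table of contents**

0. Introduction
1. Stable curves and their convergence
2. A priori estimates
3. Convergence of closed curves with caps
4. Proof of the compactness theorem

References

## 1. Stable curves and their convergence

We use the terminology of [I-S]. Fix a Riemannian manifold $(X,h)$ of dimension $2m$, and denote its open balls by $B(x,r)$. Put $\Delta_R=\{z\in\mathbb C:|z|<R\}$ and $\Delta=\Delta_1$. Let $\overline\Sigma$ be a compact connected oriented surface with $b\ge0$ boundary circles, and let $\Sigma$ be its interior.

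**Definition 1.1.** A *nodal curve* $C$ is a connected complex curve whose only singularities are finitely many nodes, and which is the interior of a compact curve $\overline C$ with smooth, possibly empty, boundary. A *parametrization* is a continuous surjection $\sigma:\overline\Sigma\to\overline C$ such that the preimage of each node is a smooth circle in $\Sigma$, and which is an orientation preserving diffeomorphism off these circles.

The *components* of $C$ are the normalizations of its irreducible components. Their *special points* are the preimages of the nodes, and of the marked points if any are given. A compact component is *unstable* if it is a sphere with at most two special points or a torus with none.

**Definition 1.2.** A continuous map $u:C\to X$ is *$J$-holomorphic* if it is of class $L^{1,2}_{\rm loc}$ on each component and $du\circ j_C=J\circ du$ almost everywhere. Its *area* on $S\subset C$ is $E(S)=\int_S|du|^2$. The pair $(C,u)$ is a *stable curve* if $u$ is non-constant on every unstable component.

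From now on $j_n$ denotes the complex structure of $C_n$.

**Definition 1.3.** The curves $(C_n,u_n)$ *converge* to $(C_\infty,u_\infty)$ if there are parametrizations $\sigma_n$, $n\le\infty$, with the following properties. Here $\Gamma$ is the union of the circles contracted by $\sigma_\infty$.

i) $u_n\circ\sigma_n\to u_\infty\circ\sigma_\infty$ uniformly on compact subsets of $\Sigma$.

ii) This convergence holds in $L^{1,p}_{\rm loc}(\Sigma\setminus\Gamma)$ for all $p<\infty$.

iii) Every circle contracted by $\sigma_n$ lies in $\Gamma$, and $\sigma_n^*j_n\to\sigma_\infty^*j_\infty$ smoothly on compact subsets of $\overline\Sigma\setminus\Gamma$.

iv) $\sigma_n^*j_n$ is independent of $n$ on a neighborhood of $\partial\Sigma$.

**Definition 1.4.** The structures $j_n$ *do not degenerate near the boundary* if, for some $R>1$, the boundary circles of each $C_n$ are adjacent to disjoint annuli of conformal radius $R$ which contain no nodes.

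Conformal maps extend smoothly to a smooth boundary. These annuli are therefore given by holomorphic imbeddings
$$e_{n,i}:\{1\le|z|<R\}\to\overline C_n,\qquad i=1,\dots,b,$$
which we call *collars*. We are free to decrease $R$.

We also fix disjoint smooth orientation preserving collars $\kappa_i:\{1\le|z|<R\}\to\overline\Sigma$. Suppose that parametrizations $\delta_n$ are given for which $\delta_n^*j_n$ is independent of $n$ near $\partial\Sigma$. In that case we always take $\kappa_i$ holomorphic for this structure and put $e_{n,i}=\delta_n\circ\kappa_i$.

**Definition 1.5.** Let $\omega$ be the standard symplectic form of $\mathbb C^m$. A structure $J$ is *uniformly tame* on $A\subset X$, with constants $r_0,\Lambda>0$, if for every $x\in A$ there is a $C^1$-map $\varphi:B(x,r_0)\to\mathbb C^m$ such that
$$|d\varphi(\xi)|\le\Lambda|\xi|,\qquad |\xi|^2+|J\xi|^2\le\varphi^*\omega(\xi,J\xi)\tag{1.1}$$
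for all $\xi\in T_yX$ with $y\in A\cap B(x,r_0)$.

A continuous $J$ is uniformly tame on every compact set. Indeed, take at each point a chart in which $J$ is standard at that point, multiply it by a large constant, and use a Lebesgue number.

Likewise, $J$ is uniformly tame on $A$ if it is *uniformly continuous on $A$* in the sense of [I-S, Definition 3.1]. That condition says that $J$ is bounded on $A$, and that balls of a fixed radius carry $C^1$-charts in which $J$ and $h$ are as close as we wish, along $A$, to the standard structures. A fixed multiple of such charts satisfies (1.1).

Finally, if (1.1) holds for $(J,\varphi,\Lambda)$, then it holds for $(J',2\varphi,2\Lambda)$ whenever $\sup_A|J'-J|$ is small enough in terms of $\Lambda$.

**Theorem 1.1.** *Let $A\subset X$ be $h$-complete, and let $J_\infty$ be a continuous almost complex structure, uniformly tame on $A$. Let $(C_n,u_n)$ be stable $J_n$-holomorphic curves with parametrizations $\delta_n:\overline\Sigma\to\overline C_n$. Assume that:*

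a) *the $J_n$ are continuous, $J_n\to J_\infty$ uniformly on $A$, and $u_n(C_n)\subset A$;*

b) *the areas of the $u_n$ are at most $M$;*

c) *the structures $j_n$ do not degenerate near the boundary;*

d) *the curves do not escape to infinity: for some points $x_n\in C_n$ outside the collars, the points $u_n(x_n)$ stay in a compact subset of $X$.*

*Then a subsequence converges to a stable $J_\infty$-holomorphic curve. If $\delta_n^*j_n$ is independent of $n$ on annuli adjacent to the boundary circles, then one can take $\sigma_n=\delta_n$ on fixed smaller annuli adjacent to these circles.*

**Remarks. 1.** This is Theorem 1.1 of [I-S], with two tacit hypotheses written out. Both hold automatically when $A$ is compact, and neither can be omitted in general.

Uniform continuity of $J_\infty$ on $A$, which implies our tameness condition, is a standing assumption in [I-S, §4]. Without such a condition, the maps $z\mapsto nz$ from $\Delta$ to $\mathbb C$, with a complete conformal metric of finite area on $\mathbb C$, give a counterexample.

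Condition d) excludes sequences such as $z\mapsto z+n$ in the Euclidean plane. It costs no generality, since any subsequence satisfying the conclusion satisfies d) for suitable collars.

**2.** The $C^0$-convergence on the open surface $\Sigma$ has to be understood locally, as in i). For instance, with $a_n\uparrow1$ the maps $(z-a_n)/(1-a_nz)$ of $\Delta$ have no subsequence converging uniformly near $\partial\Delta$.

## 2. A priori estimates

Until *Lemma 2.4*, $J$ is uniformly tame on $A$ with constants $r_0,\Lambda$, and $u:C\to A$ is a $J$-holomorphic map of a nodal curve. The first two lemmas are the usual isoperimetric and monotonicity inequalities (cf. [G], [H]). We prove them because $u$ is only known to be in $C^0\cap L^{1,2}_{\rm loc}$.

**Lemma 2.1** (Isoperimetric inequality). *Let $S$ be a compact smooth subsurface of the normalization of $C$, with $u(S)\subset B(x,r_0)$ for some $x\in A$. If $u|_{\partial S}$ is absolutely continuous and has total length $\ell$, then*
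$$E(S)\le\Lambda^2\ell^2.$$
*In particular, $u$ is constant on every compact component whose image has diameter less than $r_0$.*

**Proof.** Let $\alpha_k+i\beta_k$ be the coordinates of $\varphi\circ u$. By (1.1) and Stokes' formula,
$$E(S)\le\sum_k\int_S d\alpha_k\wedge d\beta_k=\sum_k\int_{\partial S}\alpha_k\,d\beta_k .$$
Stokes' formula is valid here. For smooth $\alpha_k$ both integrals equal $-\int_{\partial S}\beta_k\,d\alpha_k$, and in general we approximate $\alpha_k$ uniformly and in $L^{1,2}$.

On each boundary circle we may subtract from $\alpha_k$ its value at one point. A circle whose image has length $\ell'$ therefore contributes at most $(\Lambda\ell')^2$. $\square$

For $x\in C$, let $U(x,r)$ be the connected component of $u^{-1}(B(u(x),r))$ which contains $x$.

**Lemma 2.2** (Monotonicity). *If $u$ is non-constant, $0<r\le r_0$ and $U=U(x,r)\Subset C$, then*
$$E(U)\ge r^2/(4\Lambda^2).$$

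**Proof.** Put $\rho=\operatorname{dist}(u(\cdot),u(x))$ and $a(t)=E(U\cap\{\rho<t\})$. Note that $\rho=r$ on the frontier of $U$. We have $a(t)>0$ for $t>0$. Otherwise $u$ would be locally constant on $U\cap\{\rho<t\}$, so $U\cap\{\rho=0\}$ would be open and closed in $C$.

Fix $0<c<r$. The function $f=\max(c-\rho,0)$ on $U$ is continuous and compactly supported. It lies in $L^{1,2}$, with $|df|\le|du|$ on $\{\rho<c\}$ and $df=0$ almost everywhere else. On the normalization, approximate $f$ uniformly and in $L^{1,2}$ by smooth functions $f_k$ with compact support over $U$.

By the theorems of Sard and Fubini, for almost every $t>0$ the set $\{f_k\ge t\}$ is a smooth subsurface and $u$ is absolutely continuous on its boundary. *Lemma 2.1* and the coarea formula give
$$\int_0^\infty\sqrt{E(\{f_k\ge t\})}\,dt\le\Lambda\int_0^\infty\Big(\int_{\{f_k=t\}}|du|\Big)dt=\Lambda\int|df_k|\,|du| .$$
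Let $k\to\infty$. By Fatou's lemma,
$$G(c):=\int_0^c\sqrt{a(t)}\,dt\le\Lambda\,a(c).$$
Thus $G>0$ and $G'=\sqrt a\ge\sqrt{G/\Lambda}$ almost everywhere on $(0,r)$. Integration gives $G(c)\ge c^2/(4\Lambda)$, and hence $a(c)\ge c^2/(4\Lambda^2)$. Now let $c\to r$. $\square$

**Theorem 2.3** (Main estimate). *Put $\varepsilon=r_0/21$ and suppose that $E(C)\le M$. There is a set $P$ of at most $4\Lambda^2M/\varepsilon^2$ smooth points of $C$ with the following properties.*

i) *If a connected subset of $C$ contains two points of $P$, then its image has diameter at least $\varepsilon$.*

ii) *When the points of $P$ are marked, every compact component on which $u$ is non-constant has at least three special points.*

iii) *Let $S\subset C$ be a compact connected region, bounded by one or two smooth circles which miss the nodes, and containing at most one point of $P$. If $u|_{\partial S}$ is absolutely continuous and has total length $\ell\le\varepsilon$, then*
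$$\operatorname{diam}u(S)\le(1+8\Lambda^2)\,\ell .$$

**Proof.** If $u$ is constant, take $P=\varnothing$. Otherwise consider sets $P$ of smooth points for which the $U(p,\varepsilon)$, $p\in P$, are pairwise disjoint and relatively compact in $C$. By *Lemma 2.2* every such set satisfies the stated bound. Take a maximal one.

A connected set through $p\in P$ whose image has diameter less than $\varepsilon$ lies in $U(p,\varepsilon)$. This proves i).

We claim that for every compact $S\subset C$ with frontier $\partial S$,
$$u(S)\ \text{ lies in the closed $3\varepsilon$-neighborhood of }\ u\big(\partial S\cup(S\cap P)\big).\tag{2.1}$$
The points of $S$ violating (2.1) form an open subset of $C$. If it is non-empty, take a smooth point $x$ in it. The connected set $U(x,3\varepsilon)$ misses $\partial S$, so it lies in $S$. In particular $U(x,\varepsilon)\Subset C$. By maximality, $U(x,\varepsilon)$ meets $U(p,\varepsilon)$ for some $p\in P$. Then $p\in U(x,3\varepsilon)\subset S$, contrary to the choice of $x$.

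We shall use the following elementary fact. If a connected set is covered by finitely many closed sets, then its diameter is at most the sum of their diameters.

Let $S$ be a compact irreducible component with at most two special points. Its frontier consists of nodes, so (2.1) gives $\operatorname{diam}u(S)\le12\varepsilon<r_0$. By *Lemma 2.1*, $u$ is constant on $S$. This proves ii).

For $S$ as in iii), (2.1) gives $\operatorname{diam}u(S)\le7\varepsilon+7\varepsilon+6\varepsilon<r_0$. Hence $E(S)\le\Lambda^2\ell^2$ by *Lemma 2.1*. Let $x\in S$, and suppose that $r=\operatorname{dist}(u(x),u(\partial S))$ is positive. Then $r<r_0$ and $U(x,r)\subset S$, so *Lemma 2.2* gives $r\le2\Lambda^2\ell$. Thus $u(S)$ is covered by the closed $2\Lambda^2\ell$-neighborhoods of at most two loops of total length $\ell$. This proves iii). $\square$

The last lemma is the standard Neumann series argument for the Beltrami equation [A-B]. It is used in the same way in [I-S, §3].

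**Lemma 2.4.** *Let $A\subset X$ be closed, and let continuous structures $J_n$ converge to $J_\infty$ uniformly on $A$. Let $j_n\to j$ be smoothly convergent complex structures on a surface $\Omega$. Suppose that $(j_n,J_n)$-holomorphic maps $v_n:\Omega\to A$ converge locally uniformly to $v$. Then $v_n\to v$ in $L^{1,p}_{\rm loc}$ for all $p<\infty$, and $v$ is $(j,J_\infty)$-holomorphic.*

**Proof.** Fix $p>2$ and a point of $\Omega$. Choose coordinates centered at this point and at its image under $v$, in which $j$ and $J_\infty$ are standard at the origins. The equation for $v_n$ takes the form
$$\bar\partial v_n=q_n(dv_n),\qquad q_n(L)=\tfrac12\big(iL\partial_y-J_n(v_n)Lj_n\partial_x\big).$$
The coefficients $q_n$ converge uniformly near $0$ to a continuous $q$ with $q(0)=0$.

The Calderón–Zygmund inequality says that $dw=T(\bar\partial w)$ for compactly supported $w\in L^{1,2}(\mathbb C)$, where $T$ is a linear operator bounded on $L^2$ and on $L^p$. Choose a small disc $D$ around $0$ and replace $q_n$ by zero outside $D$. If $D$ is small enough and $n$ is large, then $q_nT$ has norm at most $1/2$ on both spaces.

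For $\chi\in C_0^\infty(D)$, the function $f_n=\bar\partial(\chi v_n)\in L^2$ satisfies
$$(1-q_nT)f_n=g_n:=v_n\bar\partial\chi-q_n(v_n\otimes d\chi).$$
Hence $f_n=\sum_{k\ge0}(q_nT)^kg_n$. Since $q_n$ and $g_n$ converge uniformly, $f_n$ converges in $L^p$. So does $d(\chi v_n)=Tf_n$, and the equation passes to the limit. $\square$

## 3. Convergence of closed curves with caps

A closed nodal curve with marked smooth points is called *stable* if it has no unstable component. Equivalently, every connected component of the complement of its nodes and marked points has negative Euler characteristic. This complement then carries a unique complete conformal metric of curvature $-1$.

We quote the compactness theorem of Deligne and Mumford [D-M] in its usual differential-geometric form. See [H, Proposition IV.5.1], [R-S, §17] or [B-E-H-W-Z, §4]. The statement for nodal curves follows from the one for smooth curves, applied to each component.

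**Theorem 3.1.** *Let $Y_n$ be stable closed nodal curves with $k$ marked points, parametrized by a closed surface $F$. Denote their complex structures by $j_n$ and their hyperbolic metrics by $g_n$. After passing to a subsequence, there are a curve $(Y,j,g)$ of the same kind and parametrizations $s_n:F\to Y_n$, $s:F\to Y$ such that:*

i) *one set $Z\subset F$ is the preimage of the marked points under $s$ and under every $s_n$;*

ii) *every circle contracted by $s_n$ lies in the union $\Gamma$ of the circles contracted by $s$;*

iii) *$s_n^*j_n\to s^*j$ in $C^\infty_{\rm loc}(F\setminus\Gamma)$, and $s_n^*g_n\to s^*g$ in $C^\infty_{\rm loc}(F\setminus(\Gamma\cup Z))$.*

We shall close up our curves by discs with three marked points. The next lemma allows us to cut these discs off again. Put $Q=\{0,\frac12,-\frac12\}$.

**Lemma 3.2.** *In the situation of Theorem 3.1, let $R>1$, and let $e_{n,1},\dots,e_{n,b}:\Delta_R\to Y_n$ be holomorphic imbeddings with disjoint images containing no nodes. Suppose that the preimage of the marked points under each of them is $Q$. Then, along a subsequence, the $s_n$ can be chosen so that:*

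i) *the maps $f_{n,i}=s_n^{-1}\circ e_{n,i}$ are independent of $n$ on a neighborhood of $\partial\Delta$;*

ii) *the discs $D_i=f_{n,i}(\overline\Delta)$ are independent of $n$ and disjoint from $\Gamma$.*

**Proof.** *Step 1. The maps $f_{n,i}$ subconverge on $\Delta_R\setminus Q$.* We drop the index $i$ and put $F^*=F\setminus(\Gamma\cup Z)$. Let $K$ be a disc $\overline\Delta_r$, $1<r<R$, with three small open discs around $Q$ removed. By the classical Schwarz lemma, $e_n$ does not increase hyperbolic lengths on $\Delta_R\setminus Q$. So any two points of $f_n(K)$ are joined by a path of $s_n^*g_n$-length at most some $L=L(K)$.

Let $N\subset F$ be a disjoint union of open annuli around the circles of $\Gamma$ and open discs around the points of $Z$. The connected set $f_n(K)$ contains loops around two different points of $Z$. These are linearly independent in $H_1(F\setminus Z)$, because $|Z|\ge3$. Hence $f_n(K)$ cannot lie in $N$, and it meets the compact set $F\setminus N\subset F^*$.

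The metric $s^*g$ is complete on $F^*$, so the closed $(2L+1)$-neighborhood of $F\setminus N$ is compact. For large $n$, lengths in $s_n^*g_n$ and in $s^*g$ differ there by a factor of at most $2$. Thus $f_n(K)$ stays in this neighborhood, and the $f_n|_K$ are uniformly Lipschitz. A diagonal subsequence converges locally uniformly to a map $f:\Delta_R\setminus Q\to F^*$.

Geodesic polar coordinates for the metrics $s_n^*g_n$ provide smoothly convergent holomorphic charts on $F^*$. In these charts the $f_n$ are ordinary holomorphic functions. So the convergence is smooth and $f$ is holomorphic. It is non-constant, since $f_n(K)$ contains loops which are essential in $F\setminus Z$. By Hurwitz's theorem, the $b$ limit maps are imbeddings with disjoint images.

*Step 2. For large $n$, the disc $f_n(\overline\Delta)$ misses $\Gamma$.* We know that $f_n(K)$ misses $\Gamma$. A circle of $\Gamma$ meeting $f_n(\overline\Delta)$ would therefore lie in the image of one of the three small discs. It would bound a disc containing at most one point of $Z$. This contradicts the stability of $Y$.

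*Step 3. Correction of $s_n$.* Take a cut-off function $\chi$, supported in a thin annulus around $\partial\Delta$ and equal to $1$ near $\partial\Delta$. On the image of this annulus under each of the $b$ limit maps $f$, put
$$\psi_n(f(z))=f\big(z+\chi(z)\,(f^{-1}(f_n(z))-z)\big).$$
Let $\psi_n$ be the identity on the rest of $F$. Then $\psi_n\to\mathrm{id}$ smoothly, so $\psi_n$ is a diffeomorphism for large $n$. It is supported in a fixed compact subset of $F^*$.

Replace $s_n$ by $s_n\circ\psi_n$. This preserves the conclusions of *Theorem 3.1* and of *Step 2*, and now $f_n=f$ near $\partial\Delta$. The disc $f_n(\overline\Delta)$ is then the closure of a fixed component of $F\setminus f(\partial\Delta)$. $\square$

## 4. Proof of the compactness theorem

We work under the hypotheses of *Theorem 1.1* and pass to subsequences without changing notation. We may assume that all $J_n$ are uniformly tame on $A$ with the same constants $r_0,\Lambda$.

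**Proof of Theorem 1.1.**

*Step 1. Marked points and caps.* Let $P_n\subset C_n$ be the sets given by *Theorem 2.3*. We may assume that they have the same cardinality. Enumerating them, we obtain finitely many sequences of points.

After passing to a subsequence and decreasing $R$, each of these sequences either stays outside the collars or has the form $e_{n,i}(z_n)$ with $|z_n|\to1$. Discard the sequences of the second kind, and call the remaining set $P_n'$.

Glue a copy of $\Delta_R$ to $C_n$ along each collar. This gives a closed nodal curve $Y_n\supset\overline C_n$, and the collars extend to imbeddings $e_{n,i}:\Delta_R\to Y_n$. Mark on $Y_n$ the set $P_n'$ and the sets $e_{n,i}(Q)$.

The marked curve $Y_n$ is stable. A component containing a cap has at least three marked points. Any other component is a compact component of $C_n$ and contains no discarded point. If $u_n$ is non-constant on it, *Theorem 2.3* ii) applies. If $u_n$ is constant on it, we use the stability of $(C_n,u_n)$.

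*Step 2. Convergence of the domains.* Apply *Theorem 3.1* and *Lemma 3.2*. The surface $F\setminus\bigcup_i\operatorname{int}D_i$ has the same genus and number of boundary circles as $\overline\Sigma$. By the classification of surfaces and the uniqueness of collars, we may identify it with $\overline\Sigma$ so that $f_{n,i}=\kappa_i$ on $\{1\le|z|<R'\}$ for some $R'>1$.

Let $\sigma_n$ and $\sigma$ be the restrictions of $s_n$ and $s$ to $\overline\Sigma$. They parametrize $C_n$ and a nodal curve $C\subset Y$, respectively, and
$$\sigma_n\circ\kappa_i=e_{n,i}\quad\text{on }\{1\le|z|<R'\}.\tag{4.1}$$
Conditions iii) and iv) of *Definition 1.3* hold, with $(C,\sigma)$ in place of $(C_\infty,\sigma_\infty)$. If $e_{n,i}=\delta_n\circ\kappa_i$, then (4.1) says that $\sigma_n=\delta_n$ near $\partial\Sigma$.

By (4.1), the preimages of the discarded points leave every compact subset of $\Sigma$. Also, the points $x_n$ of condition d) have preimages $\xi_n$ in a fixed compact subset of $\Sigma$.

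*Step 3. The maps $v_n=u_n\circ\sigma_n$ are equicontinuous on $\Sigma$.* Let $y$ be any point of $C$. Choose a compact neighborhood $V_1\subset C$ of $y$ which contains no node or marked point other than $y$. We take it to be a holomorphic coordinate disc $\{|z|\le1\}$ centered at $y$, or a union of two such discs if $y$ is a node. Put $V_t=\{|z|\le t\}$.

Fix $\tau\in(0,1)$ so small that
$$\ell(\tau):=\Big(\frac{8\pi M}{\log(1/\tau)}\Big)^{1/2}\le\varepsilon .$$
The structures $\sigma_n^*j_n$ converge uniformly over $\{\tau\le|z|\le1\}$. So for large $n$ the Dirichlet integral of $v_n\circ\sigma^{-1}$ over this set, in the coordinate $z$, is at most $2M$.

For almost every $t\in(\tau,1)$, this map is absolutely continuous on the one or two circles $|z|=t$. Let $\ell_n(t)$ be the total length of their images. The Cauchy–Schwarz inequality gives the Courant–Lebesgue estimate
$$\int_\tau^1\ell_n(t)^2\,\frac{dt}t\le8\pi M .$$
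Hence $\ell_n(t_n)\le\ell(\tau)$ for some such $t_n$.

The region $S_n=\sigma_n(\sigma^{-1}(V_{t_n}))$ is compact and connected, and it is bounded by the corresponding circles in $C_n$. For large $n$ it contains no discarded point, and hence at most one point of $P_n$. Applying *Theorem 2.3* iii) to $S_n$, we get
$$\limsup_{n\to\infty}\ \operatorname{diam}v_n\big(\sigma^{-1}(V_\tau)\big)\le(1+8\Lambda^2)\,\ell(\tau).\tag{4.2}$$
The right-hand side tends to $0$ with $\tau$, and each $v_n$ is continuous. So the sequence is equicontinuous at every point of $\sigma^{-1}(y)$.

*Step 4. The limit map.* Consider the set of $\xi\in\Sigma$ for which $\{v_n(\xi)\}$ is relatively compact in $X$. We may assume that $\xi_n$ converges, and then its limit lies in this set by d) and equicontinuity. The set is open, by equicontinuity and the local compactness of $X$. It is closed, because at a point of its closure $\{v_n(\xi)\}$ is a totally bounded subset of the complete space $A$. So it is all of $\Sigma$.

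By Ascoli's theorem, a subsequence of $v_n$ converges locally uniformly to a map $v:\Sigma\to A$. By (4.2), $v$ is constant on each circle of $\Gamma$. Thus $v=u\circ\sigma$ for a continuous map $u:C\to A$.

By *Lemma 2.4*, $v_n\to v$ in $L^{1,p}_{\rm loc}(\Sigma\setminus\Gamma)$ for all $p<\infty$. Off the nodes, $u$ is $J_\infty$-holomorphic and has area at most $M$. A continuous map on a disc which has finite Dirichlet integral on the punctured disc is of class $L^{1,2}$ across the puncture, since almost every line misses that point. Hence $u$ is $J_\infty$-holomorphic on $C$.

We have shown that $(C_n,u_n)$ converges to $(C,u)$. It remains to make the limit stable.

*Step 5. Unstable components.* Let $T\subset C$ be a compact connected set on which $u$ is constant. Then $\sigma^{-1}(T)$ is connected and $\operatorname{diam}v_n(\sigma^{-1}(T))\to0$. By *Theorem 2.3* i),
$$T\text{ contains at most one marked point of }Y.\tag{4.3}$$

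Now let $T$ be an unstable component of the unmarked curve $C$ on which $u$ is constant. It cannot be the only component. Otherwise $\Sigma$ would be a sphere or a torus, and $u_n$ would be constant for large $n$ by *Lemma 2.1*. The stability of $(C_n,u_n)$ would then force $\chi(\Sigma)<0$.

So $T$ is an imbedded sphere with one or two nodes. Since $Y$ is stable, (4.3) shows that $T$ has exactly two nodes and one marked point. By (4.3) again, two such spheres cannot meet.

Contract each of these spheres to a point, which becomes a node. The other components keep their special points. We obtain a stable $J_\infty$-holomorphic curve $(C_\infty,u_\infty)$.

*Step 6. Convergence to $(C_\infty,u_\infty)$.* For each contracted sphere $T$, the set $W=\sigma^{-1}(T)$ is a closed annulus whose boundary is $W\cap\Gamma$. For large $n$, the map $\sigma_n$ does not contract both boundary circles. Otherwise $\sigma_n(W)$ would be an unstable component of $C_n$, on which $u_n$ is constant by *Lemma 2.1*.

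Passing to a subsequence, we can therefore write $W=S^1\times[0,1]$, where no $\sigma_n$ contracts $S^1\times\{1\}$. Extend these coordinates to a neighborhood $S^1\times(-1,3)\Subset\Sigma$ which meets no other circle of $\Gamma$. Take these neighborhoods disjoint for different $T$.

Choose an increasing diffeomorphism
$$\lambda:(-1,3)\setminus\{0\}\to(-1,3)\setminus[0,1]$$
which is the identity on $(-1,0)$ and on $(2,3)$. Choose diffeomorphisms $\lambda_n$ of $(-1,3)$ which equal $\lambda$ outside $[0,1/n]$. Define $\Phi$ and $\Phi_n$ as $\mathrm{id}\times\lambda$ and $\mathrm{id}\times\lambda_n$ in each of the neighborhoods, and as the identity elsewhere.

The map $\sigma\circ\Phi$ extends to a parametrization $\sigma_\infty$ of $C_\infty$ which sends the circles $S^1\times\{0\}$ to the new nodes. Let $\Gamma_\infty$ be the union of its contracted circles. The maps $\sigma_n\circ\Phi_n$ parametrize $C_n$, contract only circles of $\Gamma_\infty$, and agree with $\sigma_n$ near $\partial\Sigma$.

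On a compact subset of $\overline\Sigma\setminus\Gamma_\infty$ we have $\Phi_n=\Phi$ for large $n$, and $\Phi$ maps this subset into $\overline\Sigma\setminus\Gamma$. So conditions ii)–iv) of *Definition 1.3* persist, as does the assertion about $\delta_n$.

Finally, the distance between $v_n\circ\Phi_n$ and $v\circ\Phi_n$ tends to $0$ locally uniformly. The maps $v\circ\Phi_n$ and $u_\infty\circ\sigma_\infty$ differ only on the annuli $S^1\times[0,1/n]$. There both take values in $v(S^1\times[0,\lambda(1/n)])$. The diameter of this set tends to $0$, because $\lambda(1/n)\to1$ and $v$ is constant on $W$. This gives condition i) and completes the proof. $\square$
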